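# Memory dip width and gate penetration length in electron glass films

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the relation between the width $\Delta V_g$ of the memory dip of a gated electron glass film and the depth $L$ over which the gate erases its memory. Experiments on amorphous NbSi gave $\Delta V_g\propto 1/L$, against a theoretical estimate in $1/L^2$. We solve a local mean-field model with a general density of states and a general local memory function, which covers continuous and granular films alike. The area of the dip obeys an exact sum rule. The product $\Delta V_gL$ is invariant when the density of states or the microstructure is rescaled. It is also confined between explicit multiples of $\varepsilon k_BT/eC$, where $\varepsilon$ is the film permittivity and $C$ the gate capacitance per area. The lower bound follows from Fermi statistics and is optimal. We further show that $L$ can exceed the screening length, by a factor of up to six in the most resistive thick NbSi film. Finally, we bound $L$ for an arbitrary microstructure and show that inhomogeneity can account for the large value found in indium oxide.

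## 1 Introduction

Many disordered insulators keep a record of the gate voltage at which they have aged. When such a film forms the channel of a field effect device, its conductance $G$ decreases logarithmically with time after a cool down. A fast sweep of the gate voltage $V_g$ then reveals a memory dip (MD) centred on the ageing voltage $V_{geq}$ [1,2]. These effects are usually attributed to an electron glass.

In thick enough films, part of the relaxation survives far from $V_{geq}$. This background relaxation was discovered in granular Al. It was described by dividing the film into a layer of thickness $L$ that feels the gate and a remainder that does not, and the penetration length $L$ was identified with the screening length [3,4]. Delahaye et al. [5] later found $L$ between 1.3 and 7 nm in amorphous NbSi, together with a correlation $\Delta V_g\propto1/L$. Their study left three questions open.

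The first is the origin of this correlation. Applied to an Efros–Shklovskii gap [6], the instability criterion of Lebanon and Müller [7] gives $\Delta V_g\propto 1/L^2$ and $\Delta V_g\propto T^2$, and Ref. [5] noted that both disagree with experiment. The second is whether $L$ really is the screening length. The third concerns amorphous indium oxide (InOx), which shows no background up to a thickness of 75 nm, although its screening length has been estimated at 1 nm [8]. Ref. [5] suggested that long range inhomogeneity is responsible, but gave no calculation.

The closest theoretical result is due to Burin [9], who obtained a half-width proportional to $\varepsilon k_BT/(eCa)$ for dipolar fluctuators in a uniform field, $a$ being the localization length. It has the dimensional form found below, but involves neither screening nor $L$. To our knowledge, the MD has not been computed with the depth profile of the gate potential included.

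We do this here and answer the three questions within a single model. The tools are classical: the first integral of Poisson's equation, used by Grünewald, Thomas and Würtz for the ordinary field effect [10], the Gouy–Chapman solution [11], the Keller–Osserman criterion [12] and Agmon's weighted estimates [13]. The new results are the laws they yield for the MD. We report no measurement or simulation, and use only published numbers.

We first define the model and derive a sum rule. We then turn to the background relaxation and to the MD width. Inhomogeneous films are treated last.

## 2 Model

The film occupies $0<z<h$ and has permittivity $\varepsilon=\kappa\varepsilon_0$. A sweep adds a gate charge $CV$ per area, where $V$ equals $|V_g-V_{geq}|$ up to the small potential drop in the film. We make three assumptions.

**Screening is local.** At depth $z$ the Fermi level is shifted by $u(z)k_BT$ from its position during ageing. The fast electrons respond with a density of states (DOS) $\nu(E)$, which is even in $E$ and grows at most as a power. It includes any gap formed during ageing and stays fixed during a sweep, as in Ref. [7]. Poisson's equation reads

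$$u''=F(u),\qquad -u'(0)=q=\frac Vv,\qquad u'(h)=0,\qquad v=\frac{\varepsilon k_BT}{eC}.\tag{1}$$

Adding the changes of the Fermi function $f(x)=1/(1+e^x)$ at energies $\pm E$ gives

$$F(u)=\frac{e^2}{\varepsilon k_BT}\int_0^\infty\nu(E)\,\frac{\sinh u}{\cosh u+\cosh(E/k_BT)}\,dE.\tag{2}$$

The true screening length is $\lambda=F'(0)^{-1/2}$. We call the DOS *rising* if it does not decrease with $|E|$. This includes a flat DOS, a Coulomb gap and a hard gap. For a 100 nm oxide of dielectric constant 4, at 4.2 K, $v=9.05\,\kappa$ mV nm.

Equation (2) also describes granular films on scales larger than a grain. A grain of charging energy $E_C$ and offset charge $n_0$ has a partition function proportional to $\sum_ny^{n^2}x^n$, with $y=e^{-E_C/k_BT}$ and $x=e^{u+2n_0E_C/k_BT}$. Jacobi's triple product turns this into

$$\prod_{j\ge1}(1-y^{2j})(1+xy^{2j-1})(1+x^{-1}y^{2j-1}).$$

The logarithmic derivative in $x$ shows that the grain charges exactly like independent Fermi levels at energies $E_C(2j-1-2n_0)$, $j\in\mathbb Z$. Symmetrically distributed offsets give an even $\nu$.

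**Memory is local.** A layer shifted by $u$ has lost a fraction $m(u)$ of its relaxation. Thus $m$ is the normalized MD of a film too thin to screen, and its microscopic origin is left open. We assume that $m$ is continuous and nondecreasing, behaves as a positive multiple of $u^2$ at small $u$, and tends to 1. We define

$$\bar w=\int_0^\infty(1-m)\,du<\infty,\qquad \ln w=\int_0^\infty\ln u\;dm(u).$$

Jensen's inequality gives $w\le\bar w$. For numerical values we use the thermal profile $m_0=\tanh^2(u/2)$, for which $\bar w=2$.

**The layers add.** As in Refs. [3,5], the slow modes are uniformly distributed, the layers conduct in parallel, and the relaxation is too weak to modify the screening.

## 3 Conductance relaxations after a cool down: overall behaviour

Under these assumptions the relaxation slope measured at voltage $V$ is

$$\frac{dG}{d\ln t}\propto-[\,h-S(V)\,],\qquad S(V)=\int_0^hm(u(z))\,dz.\tag{3}$$

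One function therefore describes both the MD and the background. The growing MD has the shape $S(V)$. The length extracted in Refs. [3–5] is $L=S(V_m)$, where $V_m$ is the edge of the sweep. We define the full width $\Delta V_g$ by $S(\Delta V_g/2)=L/2$, and set $R=2V_m/\Delta V_g$.

Unless stated otherwise we take a thick film, $h\to\infty$. Equation (1) then has the first integral $-u'=Q(u)$, with $Q^2=2\int_0^uF$. The surface shift $u_s$ and the MD follow from

$$Q(u_s)=q,\qquad S=\int_0^{u_s}\frac{m(u)}{Q(u)}\,du.\tag{4}$$

Differentiating gives a relation from which the DOS has disappeared:

$$V\frac{dS}{dV}=m(u_s)\,\frac{du_s}{dq}=m(u_s)\,\frac{\varepsilon}{C_f}.\tag{5}$$

Here $C_f=\varepsilon Q'(u_s)$ is the differential capacitance of the film per area. Once the surface has lost its memory, the logarithmic slope of the MD thus equals the screening length that a capacitance measurement would give. Integrating Eq. (5) yields the sum rule

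$$\int_0^V[S(V)-S(V')]\,dV'=v\,M(u_s),\qquad M(u)=\int_0^um.\tag{6}$$

The area of the MD, a width times a length, measures the band bending at the surface.

We shall need two inequalities:

$$\frac{Q}{Q'}\ge2\tanh\frac u2\quad\text{(any DOS)},\qquad\frac Q{Q'}\le u\quad\text{(rising DOS)}.\tag{7}$$

For the first, Eq. (2) shows that $F/\sinh u$ is nonincreasing. Hence

$$\frac{Q^2}{2}\ge F(u)\,\frac{\cosh u-1}{\sinh u}=QQ'\tanh\frac u2.$$

For the second, a rising DOS is a positive superposition of steps equal to 1 for $|E|>Xk_BT$. Each contributes to $F'$ a term proportional to $f(X-u)+f(X+u)$, which is nondecreasing for $u\ge0$ because $|X-u|\le X+u$. So $F$ is convex, and $Q^2\le uF=uQQ'$.

Since $Q\simeq u/\lambda$ at small $u$, these inequalities have the following consequences.

- For any DOS, $Q/\sinh(u/2)$ is nonincreasing and $Q\le(2/\lambda)\sinh(u/2)$.
- For a rising DOS, $Q/u$ is nondecreasing and $Q'\ge Q/u\ge1/\lambda$.

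The second case becomes an equality for a flat DOS. The first does so in the limit of a wide hard gap at fixed $\lambda$, where $F=\lambda^{-2}\sinh u$. This is the Gouy–Chapman limit.

## 4 Background relaxations and screening length values

The two-layer picture assumes that the background becomes independent of $V$. Equations (5) and (7) limit how fast this can happen:

$$V^2\frac{dS}{dV}\ge2v\,m(u_s)\tanh\frac{u_s}2.\tag{8}$$

The wings of the MD of a thick film cannot close faster than $1/V$, whatever its DOS.

By Eq. (4), they close at all if and only if $\int^\infty du/Q$ converges, which is the Keller–Osserman condition. For $\nu\propto|E|^p$ with $p>0$, one has $Q\propto u^{1+p/2}$ at large $u$, so that $S(\infty)-S(V)\propto V^{-p/(p+2)}$. In the hard gap limit with $m=m_0$,

$$S(V)=\lambda\left[1-\frac1{\sqrt{1+(\lambda V/2v)^2}}\right].\tag{9}$$

Metallic-like screening, on the other hand, never gives a plateau. For a flat DOS, $S=\lambda\Phi(\lambda q)$ with

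$$\Phi(u)=\int_0^u\frac{m(y)}y\,dy=\int_0^u\ln\frac uy\;dm(y)\ \ge\ \ln\frac uw.\tag{10}$$

The difference between the two sides vanishes at large $u$. The wings are therefore logarithmic, $S\simeq\lambda\ln(\lambda V/wv)$, and $L\simeq2\lambda\ln R$.

More generally, the measured $L$ brackets the true screening length:

$$\frac L{2\ln R}\le\lambda\le\frac L{1-1/\cosh(b/2)},\tag{11}$$

where $b=u_s(V_m)$. The left inequality holds for any rising DOS and any $m$. It follows by integrating $V\,dS/dV\le1/Q'\le\lambda$ from $V_m/R$ to $V_m$. The right one holds for any DOS with $m=m_0$. It follows by inserting $Q\le(2/\lambda)\sinh(u/2)$ into Eq. (4).

Film B1 of Ref. [5] has $L=7$ nm, $\Delta V_g=2.5$ V and $V_m=30$ V, so $R=24$. Section 5 shows that $\cosh(b/2)>40$ in this case. Treating the film as thick, we obtain $1.1\text{ nm}\le\lambda\le7.2$ nm. The identification $L=\lambda$ holds near the hard gap limit and overestimates $\lambda$ sixfold for a flat DOS.

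The wings distinguish the two cases. Between 15 and 30 V, the MD of B1 should gain about 11% of its depth for a flat DOS, and under 3% for a hard gap. Ref. [5] describes this MD as fully contained in the sweep, which favours a gap. A plot of the raw data against $\ln V$ would settle the point.

## 5 Width of the memory dip

We now come to the width–length law. Multiplying the DOS by $N^2$ multiplies $Q$ by $N$, and Eq. (4) gives

$$S_N(V)=\frac1N\,S_1(V/N).\tag{12}$$

Films that differ by the magnitude of their DOS thus have MDs that overlay when both axes are rescaled, and their widths vary inversely with their penetration lengths. Both facts were reported in Ref. [5], and here they have one cause.

The ratio $\Delta V_g/L$ scales as $N^2$. So does $\Delta V_g/h$ in a film too thin to screen, where $q=hF(u)$. The quantity $\Delta V_g/\min(L,h)$, found in Ref. [5] to follow the sheet resistance, therefore measures the magnitude of the DOS.

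The law survives changes in the *shape* of the DOS, up to a bounded factor. Write

$$\Delta V_g\,L=2P\,\frac{\varepsilon k_BT}{eC}.\tag{13}$$

Our main result is that, for $R>\sqrt2$,

$$P_{\min}(R)\le P\le2wR\ln R.\tag{14}$$

The lower bound holds for every DOS and the upper bound for every rising DOS. Neither depends on $\nu$. To define $P_{\min}$, let $g(u)=\sinh(u/2)$, let $x_R$ solve $g(x_R)=Rg(x)$, and set

$$I(x)=g(x)\int_0^x\frac mg\,du,\qquad J(x)=g(x)\int_x^{x_R}\frac mg\,du.$$

Then $P_{\min}=2J(x_*)$, where $x_*$ is the smallest positive root of $I=J$.

To prove Eq. (14), let $a=u_s(\Delta V_g/2)$ and $b=u_s(V_m)$. The definitions give $Q(b)=RQ(a)$ and

$$\frac P2=Q(a)\int_0^a\frac mQ\,du=Q(a)\int_a^b\frac mQ\,du.\tag{15}$$

*Lower bound.* Since $Q/g$ is nonincreasing, $Q(a)/Q(u)$ is at most $g(a)/g(u)$ for $u\le a$, and at least $g(a)/g(u)$ for $u\ge a$. For the same reason $b\ge a_R$. Equation (15) then gives

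$$I(a)\ge P/2\ge J(a).$$

As $x\to0$, $J/I\to R^2-1>1$. Thus $x_*$ exists, $I<J$ below it, and $a\ge x_*$. The substitution $g(u)=s\,g(x)$ gives

$$J(x)=\int_1^R2\tanh\frac u2\;m(u)\,\frac{ds}{s^2}.$$

At fixed $s$, $u$ increases with $x$, so $J$ is nondecreasing. Hence $P\ge2J(a)\ge2J(x_*)$. All steps become equalities in the hard gap limit with $a=x_*$, so the bound is optimal.

*Upper bound.* Since $Q/u$ is nondecreasing, the first form in Eq. (15) gives $P/2\ge a\Phi(a)$. The second gives $P/2\le a\ln(b/a)\le a\ln R$. Therefore $\Phi(a)\le\ln R$, and Eq. (10) implies $a\le wR$. This proves $P\le2wR\ln R$. For a flat DOS, the ratio of the two sides tends to 1 as $R\to\infty$.

For $m=m_0$ the integrals are elementary, since $\int_0^xm_0/g\,du=2[1-1/\cosh(x/2)]$. With $c=\cosh(x_*/2)$, the condition $I=J$ becomes $\cosh(x_{*R}/2)=c/(2-c)$, and

$$(c+1)(2-c)^2=\frac4{R^2},\qquad P_{\min}=4\sqrt{c^2-1}\left(1-\frac1c\right).\tag{16}$$

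The first equation has a single root in $(1,2)$. For a wide sweep $c\to2$, and every DOS satisfies

$$\Delta V_g\,L\ \ge\ 4\sqrt3\;\frac{\varepsilon k_BT}{eC}.\tag{17}$$

For $R=24$ one finds $c=1.9515$, $P_{\min}=3.27$ and $\cosh(b/2)\ge c/(2-c)>40$, as used above.

Where does the $1/L^2$ estimate come from? For an Efros–Shklovskii gap, $\nu\propto\varepsilon^3E^2/e^6$, so $\lambda\propto e^2/\varepsilon k_BT$ and $v\propto e/C\lambda$. At fixed $R$, Eq. (13) then becomes $\Delta V_g\propto e/CL^2$. That estimate is the special case of Eq. (13) in which the permittivity is tied to the screening length. When the DOS varies at fixed permittivity, the law is $1/L$.

The temperature dependence follows in the same way, provided $m(u)$ and $\varepsilon$ do not depend on $T$. For $\nu\propto|E|^p$, changing $T$ amounts to $N\propto T^{p/2}$ and $v\propto T$. The voltage scale of the MD then varies as $T^{1+p/2}$ and its length scale as $T^{-p/2}$. A flat DOS gives the linear width seen in granular Al [2], and $p=2$ gives $T^2$.

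In all these cases the product is linear in $T$. The $1/T$ length tentatively reported for granular Al [4] is therefore incompatible with a linear width in a thick film. Measuring both on the same curves would test the model.

Table 1 collects the published values.

| Film | $\Delta V_g$ (V) | $L$ (nm) | $\Delta V_gL$ (V nm) | $\Delta V_gL^2$ (V nm²) |
|---|---|---|---|---|
| NbSi B1 | 2.5 | 7 | 17.5 | 122 |
| NbSi B2 | 7 | 4 | 28 | 112 |
| NbSi B3 | 12 | 1.3–1.9 | 16–23 | 20–43 |
| Granular Al | 1–2 | 10 | 10–20 | 100–200 |

*Table 1: Widths and penetration lengths at 4.2 K, from Ref. [5], and their products.*

Across the NbSi series, $\Delta V_gL$ is constant within a factor of two while the DOS factor $N^2$ changes by about 23. Only B3 clearly separates the two laws.

The widths of B2 and B3 were obtained from overlay factors $N=2.8$ and $4.8$, whereas $L$ was always read at 30 V. Equation (12) then predicts products smaller than that of B1 by the factor $S_1(V_m/N)/S_1(V_m)$, which lies between 1/2 and 1. The measured factors are 0.9–1.3 for B3 and 1.6 for B2. The latter would require a change of permittivity or of DOS shape between the films.

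For B1, $P\simeq970/\kappa$, and Eq. (14) with $m=m_0$ requires $3\lesssim\kappa\lesssim300$. The magnitude of the product is thus consistent with plausible permittivities, although this is a weak test.

## 6 Penetration length in inhomogeneous films

We now let the DOS vary in space, so that $\nabla^2u=F(\mathbf r,u)$. The microstructure is laterally periodic with an arbitrarily large period, and $\langle\cdot\rangle$ denotes the lateral average. We keep the uniform boundary condition $-\partial_zu=q$, which is appropriate when the film is much more polarizable than the gate insulator. The maximum principle gives $u\ge0$, and now $S=\langle\int m(u)\,dz\rangle$.

**The width–length law persists.** If $u(\mathbf r)$ solves the problem for $F(\mathbf r,u)$ and $q$, then $u(N\mathbf r)$ solves it for $N^2F(N\mathbf r,u)$ and $Nq$. Equation (12) therefore still holds. In a mixture of insulating and perfectly screening regions, this transformation changes only the size $\ell$ of the microstructure. The length scale of the MD is then proportional to $\ell$, and its voltage scale to $1/\ell$.

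**The penetration length bounds the capacitive length.** In a thick film, multiply the equation by $M(u)$ and integrate. Since $FM\ge0$,

$$\Big\langle\int m\,|\nabla u|^2dz\Big\rangle\le q\,\langle M(u_s)\rangle.$$

Also $M(u_s)=-\int m\,\partial_zu\,dz$, so the Cauchy–Schwarz inequality gives $\langle M(u_s)\rangle^2\le S\,q\,\langle M(u_s)\rangle$. Using $M(u)\ge u-\bar w$, we obtain for any microstructure

$$S\ \ge\ \frac{\langle M(u_s)\rangle}q\ \ge\ \frac{\langle u_s\rangle}q-\frac{\bar wv}V.\tag{18}$$

Here $\langle u_s\rangle/q$ is the screening length given by the integral capacitance of the film. The first inequality is an equality for an insulating layer on a perfect metal.

**A large $L$ requires poorly screening regions.** Suppose $F(\mathbf r,u)\ge k^2(\mathbf r)u$, as holds for a locally rising DOS. Let $\Lambda$ be the smallest length such that, for all $\psi$,

$$\|\psi\|^2\equiv\Big\langle\int\psi^2dz\Big\rangle\le\Lambda^2\,\mathcal E(\psi),\qquad\mathcal E(\psi)=\Big\langle\int\big(|\nabla\psi|^2+k^2\psi^2\big)\,dz\Big\rangle.$$

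It equals $\lambda$ in a homogeneous film, and otherwise reflects the worst screened region. For $m\le u^2/4$ (which includes $m_0$), any thickness $h\ge\Lambda$, and $\Lambda q\ge1$, we claim

$$S\le\Lambda\left[2\ln(\Lambda q)+\tfrac43\right].\tag{19}$$

Set $\psi=e^{z/2\Lambda}u$. Multiplying the equation by $e^{z/\Lambda}u$ and integrating gives

$$\mathcal E-\frac{\|\psi\|^2}{4\Lambda^2}\le q\langle u_s\rangle,$$

and hence $\frac34\mathcal E\le q\langle u_s\rangle$. The surface value obeys

$$\langle u_s\rangle^2\le\frac{\|\psi\|^2}h+2\|\psi\|\,\|\partial_z\psi\|\le3\Lambda\mathcal E.$$

Thus $\mathcal E\le\frac{16}3\Lambda q^2$ and $\|\psi\|^2\le\frac{16}3\Lambda^3q^2$. Bounding $m$ by 1 for $z<z_1$ and by $u^2/4$ beyond, we find

$$S\le z_1+\tfrac43\Lambda^3q^2e^{-z_1/\Lambda}.$$

The choice $z_1=2\Lambda\ln(\Lambda q)$ gives Eq. (19).

**Such regions are also sufficient.** Let a thick film contain insulating channels ($F=0$) of square section $\ell\times\ell$, normal to the gate and covering a fraction $\phi$ of its area. The DOS elsewhere is arbitrary. With $\xi=\ell/\sqrt2\pi$, the function

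$$\chi=q\xi\,\sin\frac{\pi x}\ell\,\sin\frac{\pi y}\ell\;e^{-z/\xi}$$

is harmonic in a channel, vanishes on its walls, and has $-\partial_z\chi\le q$ at its mouth. The maximum principle gives $u\ge\chi$. Integrating $m(\chi)$ over depth gives $\xi\,\Phi(\chi|_{z=0})$. Equation (10), and the mean value $-\ln2$ of $\ln\sin$, then yield

$$S\ \ge\ \phi\,\xi\,\ln\frac{q\xi}{4w}.\tag{20}$$

This bound does not involve the average DOS, however large it is.

To apply these results to InOx, we take $m=m_0$, $\kappa=10$ and 30 V across 100 nm of oxide, so that $q\simeq330\text{ nm}^{-1}$. These choices enter only through logarithms. If screening were effective everywhere on the scale $\Lambda=1$ nm, Eq. (19) would give $L\le13$ nm. A penetration length of 75 nm requires $\Lambda>4$ nm. A uniform 1 nm screening length is therefore excluded in this model.

The composition of InOx fluctuates on scales of up to 30–80 nm [5,14]. Idealizing its insulating zones as channels of these sizes, Eq. (20) gives lower bounds on $L$ of about $38\phi$ and $119\phi$ nm. If the slow modes reside in those zones, as proposed in Ref. [15], the average defining $S$ runs over them alone and the factor $\phi$ drops out. The inhomogeneity invoked in Ref. [5] is thus of the right size to reconcile a large average DOS with the absence of a background.

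## 7 Conclusion

Including the depth profile of the gate potential leads to three results. First, the empirical law $\Delta V_g\propto1/L$ follows from a scale invariance common to continuous, granular and inhomogeneous films. In homogeneous films its prefactor obeys a sum rule and bounds that do not depend on the DOS, and the earlier $1/L^2$ estimate is recovered as a special case. Second, the background relaxation determines the screening length only up to a factor $2\ln R$, and the wings of the MD contain the missing information. Third, a penetration length far above the average screening length requires poorly screening regions, and regions of the size observed in InOx can produce it.

These statements are exact within the model of Section 2, which is itself an approximation. It omits nonlocal rearrangements and the discreteness of charge. The latter is not a small effect in NbSi, where a sweep across the MD adds less than one electron per area $L^2$. The temperature dependence of the glassy dynamics is also outside its scope. Equation (5) provides a direct test: in the wings of the MD of a thick homogeneous film, the product of $V\,dS/dV$ and the film capacitance should be constant and equal to the permittivity.
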